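\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\newcommand{\ve}{{\varepsilon}}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}[Thm]{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{remark}[Thm]{Remark}

\begin{document}
\sloppy
\title[A Fej\'er type theorem in Fock and Paley--Wiener spaces]
{A Fej\'er type theorem in weighted Fock and Paley--Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complete and minimal system of reproducing kernels in a
weighted Fock space has a linear summation method which recovers, in norm, all
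functions of an explicit class from their Lagrange series and from the dual series.
The class does not depend on the system, and the weight is an arbitrary $C^2$ function.
In particular, any complete and minimal system of exponentials recovers all functions
of bounded variation, and any complete and minimal Gaussian Gabor system recovers all
signals with finite variance in time and in frequency. In the classical Fock space and
in the Paley--Wiener space the class cannot be enlarged.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Consider a Hilbert space $\HH$ of entire functions with reproducing kernels $k_\lambda$,
and suppose that $f/(\cdot-w)\in\HH$ whenever $f\in\HH$ and $f(w)=0$.
A complete and minimal system $\{k_\lambda\}_{\lambda\in\Lambda}$ in such a space is
encoded by its {\it generating function} $G$. This is an entire function whose zeros
are simple and form the set $\Lambda$, and for which the functions
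$$
g_\lambda=\frac{G}{G'(\lambda)(\cdot-\lambda)},\qquad \lambda\in\Lambda,
$$
lie in $\HH$. They are biorthogonal to the kernels, while $G\notin\HH$ by completeness.
Each $f\in\HH$ thus has two formal expansions, the {\it Lagrange series} and the
{\it kernel series}:
\begin{equation}\label{series}
f\sim\sum_{\lambda\in\Lambda}f(\lambda)\,g_\lambda,\qquad\qquad
f\sim\sum_{\lambda\in\Lambda}\langle f,g_\lambda\rangle\,k_\lambda .
\end{equation}
In the Paley--Wiener space $PW_\pi$ the kernel series is the Fourier image of a
nonharmonic Fourier series. In the classical Fock space $\FF$ it is the Bargmann image
of a Gabor series with the Gaussian window.

The first question about these expansions is whether the coefficients
$\langle f,g_\lambda\rangle$ determine $f$. The answer is positive for $PW_\pi$
(R.~Young \cite{young}), for $\FF$ (Yu.~Belov \cite{bel}), and for radial Fock spaces
with mildly regular weights (A.~Baranov, Yu.~Belov and A.~Borichev \cite{BBB3}).
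It may be negative in de Branges spaces \cite{bb}.

The question behind this one is whether $f$ can be recovered from \eqref{series}.
By a {\it summation method} we mean a sequence of finitely supported functions
$s_n:\Lambda\to\CC$ tending to $1$ pointwise. The corresponding means of the two series are
$$
S_nf=\sum_{\lambda\in\Lambda}s_n(\lambda)f(\lambda)\,g_\lambda,\qquad
S_n^*f=\sum_{\lambda\in\Lambda}\overline{s_n(\lambda)}\,\langle f,g_\lambda\rangle\,k_\lambda .
$$
The results on norm summability that we know of put conditions on $G$.
Yu.~Lyubarskii and K.~Seip \cite{ls} in $\FF$, and A.~Dumont and K.~Kellay \cite{dk} in
radial Fock spaces, treat generating functions with two-sided estimates like those of
the Weierstrass $\sigma$-function. A.~Sedletskii \cite{sed} treats exponentials
annihilated by measures of a special form. Belov and Lyubarskii \cite{bl} constructed
a summation method in $PW_\pi$ when $|G|^2$ is a Muckenhoupt weight. Some restriction
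is unavoidable: both in $PW_\pi$ \cite{BBB1} and in $\FF$ \cite{BBB4}, a function may lie
outside the closed linear span of the terms of its own series. In this situation we call
the series {\it non-summable}, since no choice of multipliers can help.

Here we put no condition on $G$, and ask instead which functions can be recovered for
{\it every} complete and minimal system.

Let $h\in C^2(\CC)$ be real-valued; it need not be radial or subharmonic. Put
$d\mu=e^{-h}dm_2$, where $m_2$ is area measure, and denote by $\|\cdot\|$ the norm of
$L^2(\mu)$. The weighted Fock space $\FF_h$ consists of the entire functions in
$L^2(\mu)$. Fix a function $\rho:\CC\to(0,\infty)$ and a constant $C_0>0$ such that
\begin{equation}\label{rho}
|\rho(z)-\rho(w)|\le \tfrac12|z-w|,\qquad \Delta h(z)\le C_0\,\rho(z)^{-2},\qquad z,w\in\CC.
\end{equation}
One can always take $\rho(z)=\inf_w\big(\frac12|z-w|+(1+|\Delta h(w)|)^{-1/2}\big)$. Write
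$$
\jb z=1+|z|,\qquad d(z,w)=|z-w|+\rho(w),
$$
and define the Banach space
$$
\XX_h=\Big\{f\in\FF_h:\ \|f\|_*=\|f\|+\sup_{w\in\CC}\,\jb w\,
\Big\|\frac{f}{d(\cdot,w)}\Big\|<\infty\Big\}.
$$

\begin{theorem}\label{th1}
Let $h\in C^2(\CC)$. For every complete and minimal system of reproducing kernels in
$\FF_h$ there is a summation method such that
$$
\lim_{n\to\infty}\|S_nf-f\|=\lim_{n\to\infty}\|S_n^*f-f\|=0\qquad\text{for all } f\in\XX_h .
$$
\end{theorem}

Since $\jb w/d(z,w)\le 1+\jb z/\rho(z)$, the class $\XX_h$ contains all $f\in\FF_h$
with $\jb\cdot f/\rho\in L^2(\mu)$. This has two immediate consequences.

First, the biorthogonal system is complete whenever such $f$ are dense. In \cite{BBB3}
the weight is radial and $\log(t+|h'(t)|+|h''(t)|)=o(h(t))$. After smoothing $h$ at the
origin we may take $\rho=ce^{-h/4}$, and then $\XX_h$ contains the polynomials. So
Theorem~\ref{th1} includes the theorem of \cite{BBB3}.

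Second, if $\Delta h(z)\le C\jb z^{-2}$, then $\XX_h=\FF_h$ for $\rho(z)=\jb z/2$, and
every complete and minimal system of kernels is a summation basis. This applies to
$h=\log^\beta(2+|z|^2)$, $1<\beta\le2$. The weaker property of hereditary completeness
was obtained in \cite{BBB2} for the radial Fock spaces which are de Branges spaces.

The two classical spaces correspond to $\rho=1$:
\begin{equation}\label{class}
\FF:\ \ h(z)=\pi|z|^2;\qquad\quad PW_\pi:\ \ h(x+iy)=2\pi\sqrt{1+y^2}+\log(1+y^2)
\end{equation}
(in the second case up to equivalence of norms). For them we write $\XX$ instead of
$\XX_h$. In $PW_\pi$, the class $\XX$ consists of the functions which are $O(1/|x|)$ on $\RR$.

\begin{theorem}\label{th2}
{\rm (a)} Let $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$, $\Lambda\subset\CC$, be complete
and minimal in $L^2(-\pi,\pi)$. There is a summation method under which the nonharmonic
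Fourier series of $\phi$ is summable to $\phi$ in $L^2(-\pi,\pi)$ whenever the ordinary
Fourier coefficients of $\phi$ satisfy $\widehat\phi(j)=O(1/|j|)$. In particular, this
holds for all $\phi$ of bounded variation. For arbitrary $\phi\in L^2(-\pi,\pi)$, the
integrals of the means over $(-\pi,t)$ tend to $\int_{-\pi}^t\phi$ uniformly in $t$.

{\rm (b)} Let $\{e^{2\pi iyt}e^{-\pi(t-x)^2}\}_{(x,y)\in\Lambda}$ be complete and minimal
in $L^2(\RR)$. There is a summation method under which the Gabor series of
$\phi\in L^2(\RR)$ is summable to $\phi$ in $L^2(\RR)$ whenever $t\phi,\phi'\in L^2(\RR)$.
For arbitrary $\phi\in L^2(\RR)$, the means tend to $\phi$ as tempered distributions.
\end{theorem}

These results cannot be improved.

\begin{theorem}\label{th3}
{\rm (a)} Let $\HH=\FF$ or $\HH=PW_\pi$. For every $f\in\HH\setminus\XX$ there exist
$f_1\in\XX$ and a complete and minimal system of reproducing kernels for which the
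Lagrange series of $f+f_1$ is non-summable.

{\rm (b)} For $\HH=\FF$ the same is true for the kernel series, and one can
have $zf_1\in\FF$.

{\rm (c)} For every unbounded sequence $\beta_j\ge1$, $j\in\ZZ$, there exist a complete
and minimal system of exponentials and $\phi\in L^2(-\pi,\pi)$ with
$|\widehat\phi(j)|\le\beta_j/\jb j$ whose nonharmonic Fourier series is non-summable.
\end{theorem}

Thus, in the classical spaces Theorem~\ref{th1} fails for every linear space strictly
containing $\XX$, even if the method may depend on the function. Applying (b) to
$f=\sum_n n2^{-n}k_{2^n}/\|k_{2^n}\|$, we also see that the sufficient condition
$zf\in\FF$ cannot be relaxed to $\jb\cdot^sf\in L^2(\mu)$ with $s<1$.

The auxiliary function $Q$ of Section~\ref{s3} is taken from \cite{BBB3}, where it is
formed with one polynomial and one vector orthogonal to all $g_\lambda$. Its integrand
also underlies the Berg--Dimovski convolution \cite{dim}. We average $Q$ over pairs of
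functions, using a duality of the kind employed for the rank one density property
\cite{klp}. The main new step is the asymptotic estimate of Lemma~\ref{key}. The method in
Theorem~\ref{th1} is not explicit; Remark~\ref{expl} gives an explicit one, at the cost of
one more power of $z$. For Theorem~\ref{th3} we move a sparse sequence of zeros, as in
\cite{BBB1,BBB4}, and combine this with a category argument.
\bigskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

This section contains two local estimates. The notation $A\lesssim B$ stands for
$A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Open discs are denoted by $D(z,r)$,
and the norm of $L^2(m_2)$ by $\|\cdot\|_2$. By \eqref{rho},
\begin{equation}\label{dd}
\rho(z)\le d(z,w)\le\tfrac32\,d(w,z),\qquad \rho(z)\lesssim\jb z,
\end{equation}
and $\frac12\rho(z)\le\rho(\zeta)\le\frac32\rho(z)$ for $\zeta\in D(z,\rho(z))$.

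For a measurable function $f$ put
\begin{gather*}
f^\sharp(z)=\operatorname*{ess\,sup}_{D(z,\rho(z)/2)}|f|e^{-h/2},\\
[f]=\|f^\sharp\|_2,\qquad
[f]_*=[f]+\sup_{w\in\CC}\,\jb w\,\|f^\sharp/d(\cdot,w)\|_2 .
\end{gather*}
The function $f^\sharp$ is lower semicontinuous, and $|f|e^{-h/2}\le f^\sharp$ a.e.
We will also use the weights
$$
\omega_N(z)=\frac{N}{N+|z|},\qquad N\ge1.
$$

\begin{lemma}\label{sub}
For entire functions $f$ we have
\begin{equation}\label{mean}
f^\sharp(z)^2\lesssim\rho(z)^{-2}\int_{D(z,\rho(z))}|f|^2\,d\mu,\qquad z\in\CC.
\end{equation}
Furthermore, $[f]\asymp\|f\|$, $[f]_*\asymp\|f\|_*$, and
$\|\omega_Nf^\sharp\|_2\lesssim\|\omega_Nf\|$ uniformly in $N$.
\end{lemma}

\begin{proof}
In $D(z,\rho(z))$ we have $\Delta h\le4C_0\rho(z)^{-2}$. Hence the function
$|f|^2\exp\big(-h+C_0|\cdot-z|^2/\rho(z)^2\big)$ has a subharmonic logarithm there, and
is itself subharmonic. This gives \eqref{mean}.

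If $q$ is $1$-Lipschitz and $q\gtrsim\rho$, then $q(\zeta)\asymp q(z)$ for
$\zeta\in D(z,\rho(z))$. By \eqref{dd}, this applies to $q=d(\cdot,w)$ and to
$q=N+|\cdot|$, uniformly in $w$ and $N$. For these $q$, and for $q=1$, we divide
\eqref{mean} by $q(z)^2$ and integrate. Fubini's theorem yields
$\|f^\sharp/q\|_2\lesssim\|f/q\|$.
\end{proof}

\begin{lemma}\label{cau}
For measurable $f,g$ and $z\in\CC$,
$$
\int_\CC\frac{|f(\zeta)g(\zeta)|}{|z-\zeta|}\,d\mu(\zeta)\lesssim
\int_\CC\frac{f^\sharp(\zeta)g^\sharp(\zeta)}{d(\zeta,z)}\,dm_2(\zeta).
$$
\end{lemma}

\begin{proof}
Outside $D=D(z,\rho(z)/8)$ we have $|z-\zeta|\ge d(\zeta,z)/9$. Next,
$D\subset D(\xi,\rho(\xi)/2)$ for each $\xi\in D$, so that
$|fg|e^{-h}\le\inf_Df^\sharp g^\sharp$ a.e.\ on $D$. Finally, the integrals of
$|z-\zeta|^{-1}$ and of $d(\zeta,z)^{-1}$ over $D$ are both comparable to $\rho(z)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

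\section{Proof of Theorem~\ref{th1}}\label{s3}

Let $G$ be the generating function of our system. We have $\|\omega_NG\|<\infty$, and
since $G\notin\FF_h$,
\begin{equation}\label{inf}
\|\omega_NG\|\to\infty,\qquad N\to\infty.
\end{equation}
For an entire function $u$ with $\|\omega_1u\|<\infty$ and for $v\in L^2(\mu)$ put
$$
B_u(z,\zeta)=\frac{G(z)u(\zeta)-G(\zeta)u(z)}{z-\zeta},\qquad
Q_{u,v}(z)=\int_\CC B_u(z,\zeta)\,\overline{v(\zeta)}\,d\mu(\zeta).
$$
Let $|z|\le R$. For $|\zeta|\ge R+1$ we have
$|B_u(z,\zeta)|\le C_R\,\omega_1(\zeta)\big(|u(\zeta)|+\|\omega_1u\|\,|G(\zeta)|\big)$,
and for $|\zeta|\le R+1$ the maximum principle gives
$|B_u(z,\zeta)|\le C_R\|\omega_1u\|$. Therefore $Q_{u,v}$ is entire, and
\begin{equation}\label{loc}
|Q_{u,v}(z)|\le \|B_u(z,\cdot)\|\,\|v\|\le C_R\,\|\omega_1u\|\,\|v\|,\qquad |z|\le R.
\end{equation}
Its values on $\Lambda$ are
\begin{equation}\label{val}
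Q_{u,v}(\lambda)=G'(\lambda)\,u(\lambda)\,\langle g_\lambda,v\rangle,\qquad\lambda\in\Lambda.
\end{equation}

Denote by $\Xi$ the set of pairs $(u,v)\in\FF_h\times L^2(\mu)$ such that
$$
\text{either}\quad [u]_*\le1,\ [v]\le1,\qquad\text{or}\quad [u]\le1,\ [v]_*\le1 .
$$
Each of these four inequalities defines a bounded convex set. These sets are norm closed
by Fatou's lemma, because $v_j\to v$ a.e.\ implies $v^\sharp\le\liminf v_j^\sharp$. So
$\Xi$ is compact and metrizable in the weak topology. If $A$ is a finite rank operator on
$\FF_h$, then $\langle Au,v\rangle$ is continuous on $\Xi$. For a bounded operator $A$ it
is a pointwise limit of such functions, hence Borel. In particular, $Q_{u,v}(z)$ is Borel
in $(u,v)$ and continuous in $z$, and so it is jointly measurable.

The theorem will follow from the next two lemmas.

\begin{lemma}\label{key}
For $(u,v)\in\Xi$ set $E_{u,v}(z)=zQ_{u,v}(z)-\langle u,v\rangle G(z)$. Then the ratio
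$$
\|\omega_NE_{u,v}\|\big/\|\omega_NG\|
$$
is bounded uniformly in $N\ge 1$ and $(u,v)\in\Xi$. For fixed $(u,v)$ it tends to $0$ as
$N\to\infty$.
\end{lemma}

\begin{lemma}\label{trace}
Let $\nu$ be a complex Borel measure on $\Xi$ such that
$\int_\Xi u(\lambda)\langle g_\lambda,v\rangle\,d\nu=0$ for all $\lambda\in\Lambda$. Then
$\int_\Xi\langle u,v\rangle\,d\nu=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{key}]
Since $[v]<\infty$, the function $v$ is locally essentially bounded, and we may split the integral:
$$
E_{u,v}(z)=G(z)\int_\CC\frac{\zeta u(\zeta)\overline{v(\zeta)}}{z-\zeta}\,d\mu(\zeta)
-zu(z)\int_\CC\frac{G(\zeta)\overline{v(\zeta)}}{z-\zeta}\,d\mu(\zeta).
$$
Put $\gamma_N=\omega_NG^\sharp/\|\omega_NG\|$. By Lemma~\ref{sub},
$\|\gamma_N\|_2\lesssim1$. By \eqref{inf}, $\gamma_N\to0$ locally uniformly, and hence
weakly in $L^2(m_2)$. Put also
$$
\kappa(z,\zeta)=\frac{\max(\jb z,\jb\zeta)}{d(\zeta,z)} .
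$$
Then $\kappa(z,\zeta)\le1+\jb z/d(\zeta,z)$ and $\kappa(z,\zeta)\le\frac32\kappa(\zeta,z)$,
so that for every $f$,
\begin{equation}\label{kap}
\sup_z\|\kappa(z,\cdot)f^\sharp\|_2\le[f]_*,\qquad
\sup_\zeta\|\kappa(\cdot,\zeta)f^\sharp\|_2\le\tfrac32[f]_* .
\end{equation}
Note that $\jb z\,\omega_N(z)/\omega_N(\zeta)\le\max(\jb z,\jb\zeta)$ for all $N\ge1$,
and that $(\zeta u)^\sharp\lesssim\jb\cdot\,u^\sharp$. Hence Lemma~\ref{cau} gives
$$
\frac{\omega_N(z)\,|E_{u,v}(z)|\,e^{-h(z)/2}}{\|\omega_NG\|}\lesssim\gamma_N(z)I(z)+J_N(z),
$$
where
\begin{align*}
I(z)&=\int_\CC\frac{\jb\zeta\,u^\sharp(\zeta)v^\sharp(\zeta)}{d(\zeta,z)}\,dm_2(\zeta),\\
J_N(z)&=u^\sharp(z)\int_\CC\kappa(z,\zeta)\,v^\sharp(\zeta)\gamma_N(\zeta)\,dm_2(\zeta).
\end{align*}

One of the functions $u,v$ satisfies $[\,\cdot\,]_*\le1$; call the other one $b$.
By \eqref{kap} and the Cauchy--Schwarz inequality, $I\le1$. In the same way, the part of
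$I(z)$ coming from $|\zeta|>R$ is at most $\|b^\sharp\chi_{\{|\zeta|>R\}}\|_2$. The
remaining part tends to $0$ as $z\to\infty$. Thus $I(z)\to0$, $z\to\infty$. It follows
that $\|\gamma_NI\|_2\lesssim1$ and $\|\gamma_NI\|_2\to0$.

If $[u]_*\le1$ and $[v]\le 1$, then Minkowski's inequality and \eqref{kap} give
$$
\|J_N\|_2\le\frac32\int_\CC v^\sharp\gamma_N\,dm_2 ,
$$
and the right-hand side is uniformly bounded and tends to $0$.

If $[u]\le1$ and $[v]_*\le1$, then $\|\kappa(z,\cdot)v^\sharp\|_2\le1$. So the integral
in the definition of $J_N(z)$ is uniformly bounded, and it tends to $0$ for each $z$.
Hence $\|J_N\|_2\lesssim1$, and $\|J_N\|_2\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{trace}]
Put $\tau=\int_\Xi\langle u,v\rangle\,d\nu$ and $Q=\int_\Xi Q_{u,v}\,d\nu$. By \eqref{loc}
and \eqref{val}, $Q$ is entire and vanishes on $\Lambda$. By Minkowski's inequality,
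\begin{equation}\label{mink}
\|\omega_N(zQ-\tau G)\|\le\int_\Xi\|\omega_NE_{u,v}\|\,d|\nu| .
\end{equation}
Taking $N=1$ and using Lemma~\ref{key}, we get $\|\omega_1zQ\|<\infty$, that is,
$Q\in\FF_h$. The kernels $k_\lambda$, $\lambda\in\Lambda$, are complete, so $Q=0$.
Now \eqref{mink} reads
$$
|\tau|\le\int_\Xi\frac{\|\omega_NE_{u,v}\|}{\|\omega_NG\|}\,d|\nu|,
$$
and the right-hand side tends to $0$ by Lemma~\ref{key} and dominated convergence.
\end{proof}

We can now construct the summation method. Let $\Pi_m$ be an increasing sequence of
finite rank orthogonal projections in $\FF_h$ converging strongly to the identity. Fix
$n$ and consider two convex subsets of $C(\Xi)$: the linear span of the functions
$u(\lambda)\langle g_\lambda,v\rangle$, $\lambda\in\Lambda$, and the convex hull of the
functions $\langle\Pi_mu,v\rangle$, $m\ge n$. Suppose that the distance between them is
positive. Then the Hahn--Banach theorem gives a measure $\nu$ as in Lemma~\ref{trace} with
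$\operatorname{Re}\int_\Xi\langle\Pi_mu,v\rangle\,d\nu\ge1$ for all $m\ge n$. Letting
$m\to\infty$, we contradict that lemma.

Hence there are a finitely supported function $s_n$ and a convex combination $R_n$ of the
projections $\Pi_m$, $m\ge n$, such that
$$
|\langle(S_n-R_n)u,v\rangle|\le1/n,\qquad(u,v)\in\Xi .
$$
Here $R_n^*=R_n$ and $\|f-R_nf\|\le\|f-\Pi_nf\|$. Let $P$ be the orthogonal projection of
$L^2(\mu)$ onto $\FF_h$. By Lemma~\ref{sub} we obtain
\begin{align}
\|S_nf-f\|&\lesssim\|f\|_*/n+\|f-\Pi_nf\|,\qquad f\in\XX_h,\label{q1}\\
\|S_n^*Pv-Pv\|&\lesssim[v]_*/n+\|Pv-\Pi_nPv\|,\qquad v\in L^2(\mu).\label{q2}
\end{align}
With $v=f$, these are the two limit relations of the theorem. Finally, $k_\lambda=Pv$ for
$v=\pi^{-1}e^h\chi_{D(\lambda,1)}$. Here $v^\sharp$ is bounded and has bounded support, so
$[v]_*<\infty$. Since $S_n^*k_\lambda=\overline{s_n(\lambda)}\,k_\lambda$, \eqref{q2} shows
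that $s_n(\lambda)\to1$ for $\lambda\in\Lambda$. Theorem~\ref{th1} is proved.\hfill\qed

\begin{remark}\label{expl}
{\rm An explicit method is obtained by approximating a single kernel. Fix $a\notin\Lambda$
and finitely supported functions $c_n$ such that
$v_n=k_a-\sum_\lambda\overline{c_n(\lambda)}\,k_\lambda$ tends to $0$ in $\FF_h$. For
instance, project $k_a$ onto the span of the first $n$ kernels. Put
$$
s_n(\lambda)=c_n(\lambda)/g_\lambda(a).
$$
Since $\langle g_\lambda,v_n\rangle=g_\lambda(a)-c_n(\lambda)$, we have $s_n(\lambda)\to1$.
For $f\in\FF_h$ and $u=(\cdot-a)f$,
$$
Q_{u,v_n}=B_u(\cdot,a)-\sum_\lambda c_n(\lambda)B_u(\cdot,\lambda)=G(a)\,(S_nf-f).
$$
By \eqref{loc}, $S_nf\to f$ locally uniformly for {\it every} $f\in\FF_h$. In $PW_\pi$,
locally uniform summability was proved in \cite{bl} under the additional assumption
$\int_\RR|G(x)|^{-2}(1+x^2)^{-1}dx<\infty$. If $u\in\XX_h$, then \eqref{loc} and
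Lemma~\ref{key} with $N=1$ give $\|S_nf-f\|\lesssim\|u\|_*\|v_n\|$.}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{th2}}\label{s4}

From now on $h$ is one of the weights \eqref{class}, $\rho=1$, and $z=x+iy$. By \eqref{mean},
\begin{equation}\label{pt}
|f(w)|\,e^{-h(w)/2}\lesssim\|f/d(\cdot,w)\|\le\|f\|,\qquad f\in\FF_h,\ w\in\CC.
\end{equation}

(a) Let $h$ be the second weight. The space $PW_\pi$ consists of the functions
$\check\psi(z)=\int_{-\pi}^\pi\psi(t)e^{izt}dt$, $\psi\in L^2(-\pi,\pi)$. Plancherel's
theorem on horizontal lines gives $\|\check\psi\|\lesssim\|\psi\|_{L^2}$. Conversely, if
$f\in\FF_h$, then $f$ has exponential type at most $\pi$ by \eqref{pt}, and
$\|f\|_{L^2(\RR)}\lesssim\|f\|$ by \eqref{mean}. So $\FF_h=PW_\pi$ with equivalent norms.

Since $\jb w\le\jb z+d(z,w)$, we have for measurable $f$
\begin{equation}\label{suf}
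[f]_*\lesssim\sup_{z\in\CC}\,\jb z\jb y f^\sharp(z).
\end{equation}
If $f\in PW_\pi$ and $xf(x)$ is bounded on $\RR$, then $|f(z)|\lesssim e^{\pi|y|}/\jb z$
by the Phragm\'en--Lindel\"of principle, and $f\in\XX$ by \eqref{suf}. The converse
follows from \eqref{pt}. Integration by parts and \eqref{suf} also give
\begin{equation}\label{bv}
\|\check\psi\|_*\lesssim\|\psi\|_{BV}:=\sup|\psi|+\operatorname{Var}\psi .
\end{equation}

To $\phi\in L^2(-\pi,\pi)$ we associate the functional
$\ell_\phi(\check\psi)=\int_{-\pi}^\pi\phi\psi\,dt$. This is an isomorphism of
$L^2(-\pi,\pi)$ onto the dual of $\FF_h$, and it takes $e^{i\lambda t}$ to the evaluation
functional $\delta_\lambda$. Hence $\{k_\lambda\}_{\lambda\in\Lambda}$ is complete and
minimal in $\FF_h$. The nonharmonic Fourier series of $\phi$ is
$\sum_\lambda\ell_\phi(g_\lambda)e^{i\lambda t}$, and its means with the multipliers
$s_n$ of Theorem~\ref{th1} correspond to the functionals $\ell_\phi\circ S_n$.

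Let $\phi=\sum_j\widehat\phi(j)e^{ijt}$ with $|\widehat\phi(j)|\lesssim1/\jb j$. By the
mean value property, $\ell_\phi=\langle\cdot,v\rangle$, where
$$
\overline v=\frac4\pi\,e^h\sum_{j\in\ZZ}\widehat\phi(j)\,\chi_{D(j,1/2)} .
$$
By \eqref{suf}, $[v]_*<\infty$, and \eqref{q2} says that $\ell_\phi\circ S_n\to\ell_\phi$
in norm.

The functions $\check\chi_{(-\pi,t)}$, $|t|\le\pi$, form a compact subset of $\FF_h$,
which is bounded in $\XX$ by \eqref{bv}. By \eqref{q1}, $S_nf\to f$ uniformly on this
set. Applying $\ell_\phi$ we get the last assertion of (a).

(b) The Bargmann transform is a unitary map of $L^2(\RR)$ onto $\FF$ which takes the
time-frequency shifts of the Gaussian to multiples of the reproducing kernels.
Multiplication by $z$ corresponds to the creation operator, a linear combination of
$t$ and $d/dt$. So if $t\phi,\phi'\in L^2(\RR)$, then the image $f$ of $\phi$ satisfies
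$zf\in\FF$. Thus $f\in\XX$ and $S_n^*f\to f$. If $f\in\FF$ is arbitrary and $g$ is the
image of a Schwartz function, then
$\langle S_n^*f,g\rangle=\langle f,S_ng\rangle\to\langle f,g\rangle$.\hfill\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{th3}}

Let $\HH=\FF_h$ be one of the two classical spaces, and put $M(z)=\|k_z\|$. Then
$M(z)=e^{\pi|z|^2/2}$ in $\FF$, and
$M(z)\asymp\|e^{izt}\|_{L^2}\asymp e^{\pi|y|}\jb y^{-1/2}$ in $PW_\pi$. Set $\Gamma=\CC$
in the first case and $\Gamma=\RR$ in the second. For $w\in\Gamma$ and $r>0$,
\begin{equation}\label{gam}
M(w)\asymp e^{h(w)/2},\qquad
\frac1{2\pi}\int_0^{2\pi}\log M(w+re^{i\theta})\,d\theta\ge\log M(w)+r-C.
\end{equation}
For each $z\in\CC$ there is a function $p_z$ with
\begin{equation}\label{peak}
p_z(z)=1,\qquad\|p_z\|\lesssim1/M(z),\qquad\|p_z\|_*\lesssim\jb z/M(z).
\end{equation}
In $\FF$ take $p_z=k_z/M(z)^2$ and note that $\|\jb\cdot k_z\|\lesssim\jb zM(z)$. In
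$PW_\pi$ take $p_z=\check\psi$ with $\psi=e^{-i\bar zt}/\|e^{izt}\|_{L^2}^2$, and use
\eqref{bv} together with $\|e^{izt}\|_{BV}\lesssim\jb zM(z)$.

We call a function $F\in\HH\setminus\{0\}$ {\it admissible} if its zeros are simple and
\begin{equation}\label{adm}
\frac1{2\pi}\int_0^{2\pi}\Big(\frac h2-\log|F|\Big)(re^{i\theta})\,d\theta<4\log r
\end{equation}
for some arbitrarily large values of $r$.

\begin{lemma}\label{gen}
Admissible functions form a residual subset of $\HH$. For each $f\in\HH$, the functions
$f_1\in\XX$ such that $f+f_1$ is admissible form a residual subset of $\XX$.
\end{lemma}

\begin{proof}
Let $U_n$ be the set of $F\ne0$ whose zeros in $\overline{D(0,n)}$ are simple and which
satisfy \eqref{adm} for some $r>n$. Changing $r$ slightly, we may assume that $F$ has no
zeros on $|z|=r$. Hence $U_n$ is open in $\HH$.

Put $\Phi(z)=z^{-1}\sin\pi z$ in $PW_\pi$, and $\Phi(z)=\sigma(z)/(z(z-1)(z-2))$ in $\FF$.
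Here $\sigma$ is the Weierstrass function of the lattice $\ZZ+i\ZZ$, which satisfies
$|\sigma(z)|\asymp\operatorname{dist}(z,\ZZ+i\ZZ)\,e^{\pi|z|^2/2}$. Then $\Phi\in\XX$, the
zeros of $\Phi$ are simple, and for $\Phi$ the left-hand side of \eqref{adm} is at most
$3\log r+O(1)$.

Let $F\in\HH$ and $\ve>0$. The average of $\log|F+t\Phi|$ over $|t|=\ve$ is at least
$\log|\ve\Phi|$. So for large $r$ the function $F+t\Phi$ satisfies \eqref{adm} for a set of
$t$ of positive length on this circle. It has a multiple zero only for countably many
$t$: either $-t$ is a critical value of $F/\Phi$, or $t=-F'(z)/\Phi'(z)$ at a zero $z$ of
$\Phi$. Thus $F+t\Phi\in U_n$ for some $|t|=\ve$. Both assertions follow.
\end{proof}

\begin{lemma}\label{move}
Let $F$ be admissible, and let $z_n\to\infty$ be zeros of $F$ such that
$|z_n|\,\|F/(\cdot-z_n)\|\to\infty$. Then there exist a complete and minimal system
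$\{k_\lambda\}_{\lambda\in\Lambda}$ and a closed subspace $L$, spanned by some of the
functions $F/(\cdot-z_n)$, such that $F\notin L$, and $g_\lambda\in L$ whenever
$F(\lambda)\ne0$.
\end{lemma}

\begin{proof}
Assume that $\|F\|=1$. Put $e_0=F$ and $e_n=c_nF/(\cdot-z_n)$, $n\ge1$, where $c_n>0$ and
$\|e_n\|=1$. Then $c_n=o(|z_n|)$, so $e_n\to0$ locally uniformly. Passing to a
subsequence, we choose in turn $r_0,z_1,r_1,z_2,\dots$ so that each $r_n$ satisfies
\eqref{adm} and
$$
2r_{n-1}\le|z_n|\le r_n/2,\quad c_n\le8^{-n}|z_n|\quad(n\ge1),\qquad
\|e_n\chi_{\CC\setminus A_n}\|\le8^{-n-1}\quad(n\ge0).
$$
Here $A_0=D(0,r_0)$ and $A_n=\{r_{n-1}\le|z|<r_n\}$. The functions $e_n\chi_{A_n}$ are
orthogonal with norms at least $7/8$, and $\sum_{n\ge0}\|e_n-e_n\chi_{A_n}\|\le1/7$.
So $\{e_n\}_{n\ge0}$ is a Riesz sequence, and $F$ does not lie in the closed span $L$ of
$\{e_n\}_{n\ge1}$.

For $\gamma\in[1,2]$ put
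$$
m(z)=\gamma+\sum_{n\ge1}\frac{c_n}{z-z_n},\qquad G=mF=\gamma F+\sum_{n\ge1}e_n .
$$
The last series converges locally uniformly. We fix $\gamma$ outside a countable set, so
that the zeros of $m$ are simple and differ from those of $F$. Then $G$ is an entire
function with simple zeros; let $\Lambda$ be its zero set. For $a\notin\{z_n\}$,
\begin{equation}\label{inL}
\frac{G-m(a)F}{\cdot-a}=\sum_{n\ge1}\frac{e_n}{z_n-a}\in L .
\end{equation}
Hence $\|\omega_1G\|<\infty$, all the functions $g_\lambda$ lie in $\HH$, and
$\{k_\lambda\}_{\lambda\in\Lambda}$ is minimal. If $\lambda\in\Lambda$ and
$F(\lambda)\ne0$, then $m(\lambda)=0$, and $g_\lambda\in L$ by \eqref{inL}.

It remains to check completeness. Since $\|G\chi_{A_n}\|\ge7/8-2/7$ for all $n\ge1$, we
have $G\notin\HH$. Suppose that $TG\in\HH$ for an entire function $T$. On the circles
$|z|=r_j$ we have $|z-z_n|\ge|z_n|/2$ for all $n$, and so $|m|\ge5/7$. By \eqref{pt},
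$|TG|+|F|\lesssim e^{h/2}$. Thus $\log^+|T|\le h/2-\log|F|+O(1)$ on these circles. By
\eqref{adm}, the mean of $\log^+|T|$ over $|z|=r_j$ is $O(\log r_j)$, so $T$ is a
polynomial. As $G\notin\HH$, we conclude that $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}, part {\rm(a)}]
Let $V_n$ be the set of $f_1\in\XX$ such that $F=f+f_1$ has a zero $z$ with $|z|>n$ and
$\jb z\,\|F/d(\cdot,z)\|>n$. By Hurwitz's theorem, $V_n$ is open. Let us show that it is
dense. Since $f$ may be replaced by any element of $f+\XX$, it suffices to find elements
of $V_n$ of arbitrarily small norm.

Put $A(w)=\jb w\,\|f/d(\cdot,w)\|$. Since $f\notin\XX$, there are $w_j\in\Gamma$ with
$A(w_j)\to\infty$. In $PW_\pi$ this follows from \eqref{pt}, because $xf(x)$ is unbounded.
Also $A(w_j)\le\jb{w_j}\|f\|$, so $w_j\to\infty$.

Fix $\ve>0$. Let $z_j$ be a point nearest to $w_j$ in the non-empty closed set
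$\{z:|zf(z)|\le\ve M(z)\}$, and put $t_j=|z_j-w_j|$. If $t_j>0$, then $\log|zf(z)|$ is
harmonic and not smaller than $\log(\ve M)$ on $\overline{D(w_j,t_j)}$. By \eqref{gam}
and \eqref{pt},
$$
t_j\le\log\frac{|w_jf(w_j)|}{\ve M(w_j)}+C\le\log A(w_j)+C_\ve .
$$
Therefore $|z_j|/|w_j|\to1$ and $A(z_j)\gtrsim A(w_j)/(1+t_j)\to\infty$. The function
$f_1=-f(z_j)p_{z_j}$ satisfies $\|f_1\|_*\lesssim\ve$ by \eqref{peak}, and $f+f_1$
vanishes at $z_j$. So $f_1\in V_n$ for large $j$.

By Lemma~\ref{gen} and Baire's theorem, there is $f_1\in\bigcap_nV_n$ such that $F=f+f_1$
is admissible. For the system given by Lemma~\ref{move}, all terms $F(\lambda)g_\lambda$
lie in $L$, whereas $F\notin L$.
\end{proof}

For parts (b) and (c) it is convenient to work with bounded functionals $\ell$ on $\HH$.
The kernel series then takes the form $\ell\sim\sum_\lambda\ell(g_\lambda)\delta_\lambda$. Put
$$
N_\ell(w)=\sup\{|\ell(q)|:\ q\in\HH,\ \|(\cdot-w)q\|\le1\}.
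$$

\begin{lemma}\label{dual}
Suppose that $\jb wN_\ell(w)$ is unbounded on $\Gamma$, and let $\ve>0$. Then there exist
$b_n,z_n\in\CC$ with $\sum_n|b_n|\jb{z_n}M(z_n)<\ve$ and a complete and minimal system
for which the kernel series of $\ell'=\ell-\sum_nb_n\delta_{z_n}$ is non-summable.
\end{lemma}

\begin{proof}
For entire $q$, the function $|q|^2\exp(-h+C_0|\cdot-w|^2)$ is subharmonic. Its integral
over $D(w,1)$ is therefore at most its integral over $D(w,2)\setminus D(w,1)$, whence
\begin{equation}\label{div}
\|q\|\lesssim\|(\cdot-w)q/d(\cdot,w)\|,\qquad w\in\CC.
\end{equation}
In particular, $N_\ell$ is bounded. So there are $w_j\in\Gamma$ with $w_j\to\infty$ and
$\jb{w_j}N_\ell(w_j)\to\infty$.

Let $W_n$ be the set of $F\in\HH$ having a simple zero $z$ such that $|z|>n$ and
$$
|\ell(F/(\cdot-z))|\,\jb z\,M(z)<2^{-n}\ve\,|F'(z)| .
$$
This set is open, since $z$ and $F/(\cdot-z)\in\HH$ depend continuously on $F$. To see that
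it is dense, take $F_0$ in the dense subspace $\XX$ of $\HH$, and put
$F_j=F_0-F_0(w_j)p_{w_j}$. By \eqref{pt} and \eqref{gam},
$|F_0(w_j)|\lesssim M(w_j)/\jb{w_j}$. So \eqref{peak} gives $\|F_j-F_0\|\to0$ and
$\|F_j\|_*\lesssim1$, and then $\|F_j/(\cdot-w_j)\|\lesssim1/\jb{w_j}$ by \eqref{div}.
By the choice of $w_j$, there are $q_j\in\HH$ with
$$
\ell(q_j)=\ell(F_j/(\cdot-w_j)),\qquad\|(\cdot-w_j)q_j\|\to0.
$$
For large $j$, the function $F=F_j-(\cdot-w_j)q_j$ is close to $F_0$, vanishes at $w_j$,
and satisfies $\ell(F/(\cdot-w_j))=0$. Hence $F\in W_n$ if $F'(w_j)\ne0$. If $F'(w_j)=0$,
we add to $F$ a small multiple of $(\cdot-w_j)\eta$, where $\eta,z\eta\in\HH$,
$\ell(\eta)=0$ and $\eta(w_j)\ne0$. Such $\eta$ exists. Indeed,
$\{\eta\in\HH:z\eta\in\HH\}$ is dense, so otherwise $\ell$ would be a multiple of
$\delta_{w_j}$, and then $N_\ell(w)=O(1/|w|)$.

By Baire's theorem there is an admissible $F\in\bigcap_nW_n$ with $\ell(F)\ne0$. Let
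$z_n$ be the corresponding zeros, with repetitions omitted, and put
$b_n=\ell(F/(\cdot-z_n))/F'(z_n)$. Then the sum in the statement is less than $\ve$, and
$$
\ell'(F/(\cdot-z_n))=0\quad\text{for all }n,\qquad\ell'(F)=\ell(F)\ne0 .
$$
The functions $z_nF/(z_n-\cdot)$ tend to $F$ pointwise. A bounded subsequence would
converge to $F$ weakly, which the last display excludes. So Lemma~\ref{move} applies, and
$\ell'$ annihilates $L$. Consequently $\ell'(g_\lambda)F(\lambda)=0$ for all
$\lambda\in\Lambda$. Every term of the kernel series of $\ell'$ thus annihilates $F$, and
$\ell'$ does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}, parts {\rm(b)} and {\rm(c)}]
Let $f\in\FF\setminus\XX$ and $\ell=\langle\cdot,f\rangle$. We claim that
$\|f/d(\cdot,w)\|\lesssim N_\ell(w)$. The unitary shifts
$q\mapsto q(z+w)e^{-\pi\bar wz-\pi|w|^2/2}$ reduce this to $w=0$. If $a_n$ are the
coefficients of $f$ in the orthonormal basis $(\pi^n/n!)^{1/2}z^n$, then
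$$
\|f/\jb\cdot\|^2\le|a_0|^2+\pi\sum_{n\ge1}\frac{|a_n|^2}n
\le2\pi\sum_{n\ge0}\frac{|a_n|^2}{n+1}=2N_\ell(0)^2 .
$$
So Lemma~\ref{dual} applies. It gives (b) with $f_1=-\sum_n\overline{b_n}\,k_{z_n}$,
for which $\|\jb\cdot f_1\|\lesssim\ve$.

For (c), choose integers $j_n$ with $\beta_{j_n}\ge n$ and $|j_{n+1}|>2|j_n|+1$, and put
$$
\phi_0(t)=\sum_{n\ge1}\frac{n}{2\jb{j_n}}\,e^{ij_nt},\qquad\ell=\ell_{\phi_0}.
$$
Testing $\ell$ on $q(z)=\sin\pi(z-j_n)/((z-j_n)(z-j_n-1))$ gives
$\jb{j_n}N_\ell(j_n)\gtrsim n$. By Lemma~\ref{dual}, the function
$\phi=\phi_0-\sum_nb_ne^{iz_nt}$ has a non-summable series with respect to some complete
and minimal system of exponentials. Finally, $\|\phi-\phi_0\|_{BV}\lesssim\ve$, so
$|\widehat\phi(j)|\le\beta_j/\jb j$ for all $j$ if $\ve$ is small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bb} A.~Baranov, Yu.~Belov, {\it Systems of reproducing kernels and their
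biorthogonal: completeness or incompleteness?}, Int. Math. Res. Not. (2011);
arXiv:1005.1197.

\bibitem{BBB1} A.~Baranov, Yu.~Belov, A.~Borichev, {\it Hereditary completeness for
systems of exponentials and reproducing kernels}, Adv. Math. {\bf 235} (2013);
arXiv:1112.5551.

\bibitem{BBB2} A.~Baranov, Yu.~Belov, A.~Borichev, {\it Spectral synthesis in de Branges
spaces}, Geom. Funct. Anal. {\bf 25} (2015); arXiv:1309.6915.

\bibitem{BBB3} A.~Baranov, Yu.~Belov, A.~Borichev, {\it The Young type theorem in weighted
Fock spaces}, Bull. Lond. Math. Soc. {\bf 50} (2018); arXiv:1705.05778.

\bibitem{BBB4} A.~Baranov, Yu.~Belov, A.~Borichev, {\it Summability properties of Gabor
expansions}, J. Funct. Anal. {\bf 274} (2018); arXiv:1706.05685.

\bibitem{bel} Yu.~Belov, {\it Uniqueness of Gabor series}, Appl. Comput. Harmon. Anal.
{\bf 39} (2015); arXiv:1409.5231.

\bibitem{bl} Yu.~Belov, Yu.~Lyubarskii, {\it On summation of non-harmonic Fourier series},
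Constr. Approx. {\bf 43} (2016); arXiv:1312.6065.

\bibitem{dim} I.~Dimovski, {\it Convolutional Calculus}, Bulgarian Academy of Sciences,
Sofia, 1982.

\bibitem{dk} A.~Dumont, K.~Kellay, {\it Convergence of Lagrange interpolation series in
the Fock spaces}, arXiv:1202.4244.

\bibitem{klp} A.~Katavolos, M.~Lambrou, M.~Papadakis, {\it On some algebras diagonalized by
$M$-bases of $\ell^2$}, Integral Equations Operator Theory {\bf 17} (1993), 68--94.

\bibitem{ls} Yu.~Lyubarskii, K.~Seip, {\it Convergence and summability of Gabor expansions
at the Nyquist density}, J. Fourier Anal. Appl. {\bf 5} (1999), 127--157.

\bibitem{sed} A.~Sedletskii, {\it On the summability and convergence of non-harmonic
Fourier series}, Izv. Math. {\bf 64} (2000), 583--600.

\bibitem{young} R.~Young, {\it On complete biorthogonal systems}, Proc. Amer. Math. Soc.
{\bf 83} (1981), 537--540.

\end{thebibliography}

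\end{document}
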